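# Sharp Limits on Strangeness in the Nucleon from Hyperon Beta–Decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what hyperon beta–decays imply for the octet axial charge $a_8$ of the nucleon when the charge operators are flavor covariant and symmetry breaking in the wave–functions is arbitrarily strong. If the charges do not connect the nucleon to exotic states, we find necessary and sufficient conditions that link $a_8$ to the decays into the nucleon. With present input they give $0.104\le a_8\le1.132$. For every $a_8$ between 0.15 and 1.13 we construct three–quark wave–functions that reproduce exactly the six measured axial couplings and three vector couplings from lattice QCD. These states are ground states of a mass operator with pure octet breaking and the empirical masses. The decays therefore allow the strange quark spin in the nucleon to vanish or to be positive.

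## 1 Introduction and Motivation

The strange quark contribution to the nucleon spin is usually extracted from

$$\Delta S_N=\tfrac13(\Delta\Sigma_N-a_8),\qquad a_8=\Delta u+\Delta d-2\Delta s, \tag{1}$$

where $\Delta\Sigma_N$ is the singlet axial charge and $\Delta u,\Delta d,\Delta s$ refer to the proton. No beta–decay measures $a_8$. It is inferred from the flavor symmetric relation $a_8=3F-D\approx0.58$, because the Cabibbo scheme [1] describes the ratios in table 1 well.

**Table 1.** Axial to vector ratios $r$ [2,3] and lattice vector couplings $f$ in units of their $SU(3)$ values [4,5]. For $\Sigma\to\Lambda$ the axial coupling $g_{\Sigma\Lambda}$ is listed. We also use $g_A=\Delta u-\Delta d=1.275$ [2].

| | $\Lambda\to p$ | $\Sigma\to n$ | $\Xi\to\Lambda$ | $\Xi\to\Sigma$ | $\Sigma\to\Lambda$ |
|---|---|---|---|---|---|
| $r$ | 0.718(15) | −0.340(17) | 0.25(5) | 1.22(5) | 0.61(2) |
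| $F$&$D$ | $F+D/3$ | $F-D$ | $F-D/3$ | $F+D$ | $\sqrt{2/3}\,D$ |
| $f$ | 0.9821(52) | 0.9571(60) | – | 0.9755(39) | – |

Weigel [3] questioned this inference. He combined covariant charge operators with the strongly distorted Yabu–Ando wave–functions [6] of the soliton model. The ratios stayed close to the data, while $\Delta S_N$ moved from $-0.13$ to $-0.07$ at $\Delta\Sigma_N=0.20$. This numerical example leaves open how far $\Delta S_N$ can move, whether the agreement can be exact, and what the vector couplings add.

Other analyses fit expansions truncated at low order in symmetry breaking [7], or introduce a flavor asymmetric sea [8]. Lattice QCD now gives $\Delta S_N=-0.0325(78)$ and $\Delta\Sigma_N=0.355(43)$ [9] without using the decays. To our knowledge, the range that the decays themselves allow has not been determined.

Here we keep the picture of ref. [3], with covariant operators and distorted states, but assume no particular Hamiltonian and make no expansion. We obtain:

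1. necessary and sufficient conditions on $a_8$ for a nucleon without exotic components;
2. wave–functions whose isovector axial charges and decay ratios all equal their Cabibbo values exactly while $a_8$ varies;
3. exact solutions for all data in table 1, covering 95% of the range allowed by these conditions and including $\Delta S_N=0$.

The tools are old. We use the commutator sum rules of Fubini and Furlan [10], which underlie the Ademollo–Gatto theorem and the bound $f\le1$ in the absence of exotics [11]. We also use chiral representation mixing [12]. The three multiplets of our examples were employed in ref. [13], with a mixing common to all baryons. What is new is the sharp characterization of $a_8$ and the solutions with baryon dependent mixing. All numbers follow by elementary substitution into the displayed formulas.

## 2 Symmetry Breaking in the Baryon Wave–Functions

We consider states of fixed helicity in a space that carries a unitary representation of $SU(3)_R\times SU(3)_L$. The generators $R_{ij}$ and $L_{ij}$ turn flavor $j$ into flavor $i$. The vector and axial charges are $V=R+L$ and $A=R-L$. This is the algebra of the light–front charges, whose form does not depend on the quark masses and whose matrix elements are the couplings at $q^2=0$ [14].

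The baryons are arbitrary normalized states with the proper isospin and hypercharge. For a strangeness changing decay, $f$ and $g=fr$ denote the matrix elements of $V$ and $A$, both divided by the $SU(3)$ value of the vector coupling. They are real by time reversal. The matrix elements of $R$ and $L$ are then

$$\rho=\tfrac12f(1+r),\qquad \ell=\tfrac12f(1-r). \tag{2}$$

We call the nucleon *non–exotic* if no charge takes it to strangeness $+1$:

$$R_{is}|N\rangle=L_{is}|N\rangle=0,\qquad i=u,d. \tag{3}$$

This holds for three valence quarks accompanied by any chiral singlet of gluons and sea quarks.

Condition (3) fixes the possible multiplets. In the $SU(3)$ representation $(\mu,\nu)$, the states annihilated by both raising operators have $I=\mu/2$ and $Y=(\mu+2\nu)/3$. Hence $Y=1$ requires $\mu_R+2\nu_R+\mu_L+2\nu_L=3$. Total isospin $\frac12$ leaves the following multiplets and their mirror images under $R\leftrightarrow L$:

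$$
\begin{array}{c|ccc}
 &(8,1)&(6,3)&(3,\bar3)\\ \hline
(g_A,a_8)&(1,3)&(\frac53,1)&(1,-1)\\
(F,D)&(1,0)&(\frac23,1)&(0,1)
\end{array} \tag{4}
$$

Here $g_A=2\langle I_3^R-I_3^L\rangle=F+D$ and $a_8=3\langle Y^R-Y^L\rangle=3F-D$. The signs are reversed in the mirror multiplets. Each multiplet may occur any number of times.

For the explicit constructions we take the three multiplets in (4), with real nucleon amplitudes $(n_8,n_6,n_3)$. Normalization and (4) give

$$n_8^2=\tfrac14(4-3g_A+a_8),\qquad n_6^2=\tfrac32(g_A-1),\qquad n_3^2=\tfrac14(6-3g_A-a_8). \tag{5}$$

Each hyperon has four amplitudes. We write $q$ for a light quark, and round or square brackets for a symmetric or antisymmetric pair:

| | $(8,1)$ | $(6,3)$ | $(3,\bar3)$ |
|---|---|---|---|
| $\Lambda$ | $\lambda_8$ | $\lambda_6$: $(qs)_Rq_L$ | $\lambda_R$: $s_R[qq]_L$; $\lambda_L$: $q_R[qs]_L$ |
| $\Sigma$ | $\sigma_8$ | $\sigma_R$: $(qs)_Rq_L$; $\sigma_L$: $(qq)_Rs_L$ | $\sigma_3$: $q_R[qs]_L$ |
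| $\Xi$ | $\xi_8$ | $\xi_R$: $(ss)_Rq_L$; $\xi_L$: $(qs)_Rs_L$ | $\xi_3$: $s_R[qs]_L$ |

With the amplitudes in this order, we fix phases so that the flavor symmetric partners of the nucleon are

$$
\begin{aligned}
\lambda&=\big(n_8,\ n_6,\ \sqrt{2/3}\,n_3,\ \sqrt{1/3}\,n_3\big),\\
\sigma&=\big(n_8,\ \sqrt{1/3}\,n_6,\ \sqrt{2/3}\,n_6,\ n_3\big),\\
\xi&=\big(n_8,\ \sqrt{2/3}\,n_6,\ \sqrt{1/3}\,n_6,\ n_3\big).
\end{aligned} \tag{6}
$$

Symmetry breaking is any departure from (6).

## 3 Charge Operators

In this section we assume only (3). The hyperon states are unrestricted.

For the neutron, (3) turns products of charges into commutators. Since $[R_{us},R_{su}]=R_{uu}-R_{ss}$ and $[L_{us},R_{su}]=0$,

$$\|R_{su}n\|^2=\tfrac12(1+x_\Sigma),\qquad \|L_{su}n\|^2=\tfrac12(1-x_\Sigma),\qquad \langle L_{su}n|R_{su}n\rangle=0, \tag{7}$$

where $x_\Sigma=\Delta d-\Delta s$. Both vectors have the quantum numbers of the $\Sigma^-$.

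For the proton the same three products are $\frac12[2\pm(\Delta u-\Delta s)]$ and 0. By isospin symmetry their $I=1$ parts are half of (7). The remaining $I=0$ parts are $\frac34(1\pm x_\Lambda)$ and 0, with $x_\Lambda=\frac13(2\Delta u-\Delta d-\Delta s)$. In terms of the charges,

$$x_\Sigma=\tfrac12(a_8-g_A),\qquad x_\Lambda=\tfrac16(a_8+3g_A). \tag{8}$$

In either channel, let $|v\rangle$ and $|a\rangle$ be the isospin projections of $V_{su}|N\rangle$ and $A_{su}|N\rangle$, divided by the $SU(3)$ vector coupling, which is 1 or $\sqrt{3/2}$. By the above, they are unit vectors with overlap $x$. The hyperon is a third unit vector, with overlaps $f$ and $g$. The Gram matrix

$$\begin{pmatrix}1&x&f\\x&1&g\\f&g&1\end{pmatrix}$$

is therefore positive semidefinite. This is equivalent to

$$|f|,|g|\le1,\qquad |x-fg|\le\sqrt{(1-f^2)(1-g^2)}\qquad\text{for }\Sigma\to n\text{ and }\Lambda\to p. \tag{9}$$

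The nucleon charges are also averages over the six multiplets, in each of which $|D|\le1$. Hence

$$|3g_A-a_8|\le4. \tag{10}$$

These conditions are also sufficient. Suppose that real numbers $g_A$, $a_8$ and two pairs $(f,g)$ satisfy (9) and (10). Then $|x_\Sigma|\le1$ and $|x_\Lambda|\le1$. Defining $F$ and $D$ from $g_A$ and $a_8$, we have

$$|F-D|\le1,\qquad |F+D/3|\le1,\qquad |D|\le1.$$

This hexagon has the vertices $\pm(1,0)$, $\pm(\frac23,1)$ and $\pm(0,1)$, which are exactly the six multiplets. Some superposition of them is thus a non–exotic nucleon with the required $g_A$ and $a_8$.

In each channel, positivity of the Gram matrix provides a vector in the span of $|v\rangle$ and $|a\rangle$ with overlaps $f,g$ and norm at most one. We complete it to a normalized hyperon by a component in a further $(8,1)$ that the nucleon does not occupy. We have shown:

> **A non–exotic nucleon with given $g_A$, $a_8$ and given vector and axial couplings to $\Lambda$ and $\Sigma$ exists if and only if (9) and (10) hold.**

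For the central values in table 1, the $\Sigma$ channel gives $x_\Sigma=-0.3115\pm0.2740$. The $\Lambda$ channel gives $x_\Lambda=0.6925\pm0.1336$. These are allowed intervals, not errors. By (8) their intersection is

$$0.104\le a_8\le1.132, \tag{11}$$

and (10) is then satisfied. The input errors shift the lower end by about 0.04 and the upper end by about 0.10.

To see why the range is so wide, insert $g=fr$ into (9):

$$f^2(x-r)^2\le(1-x^2)(1-f^2). \tag{12}$$

For $f=1$ this forces $x=r$, which is the Cabibbo relation. But the allowed departure grows as the *square root* of $1-f$. For example, $a_8=0.20$ is compatible with the $\Sigma$ decay for any $f$ up to 0.97.

Without (3), let $e_V=\|V_{us}n\|^2$ and $e_A=\|A_{us}n\|^2$. The commutators now give

$$\|V_{su}n\|^2=1+e_V,\qquad \|A_{su}n\|^2=1+e_A,\qquad x_\Sigma=\langle V_{su}n|A_{su}n\rangle-\langle A_{us}n|V_{us}n\rangle.$$

Removing the $\Sigma^-$ contribution and applying the Schwarz inequality yields

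$$|x_\Sigma-fg|\le\sqrt{(1-f^2+e_V)(1-g^2+e_A)}+\sqrt{e_Ve_A}. \tag{13}$$

Exotic components, such as the asymmetric sea of ref. [8], thus weaken the bound.

The soliton wave–functions of ref. [3] rely on exotic components. There the vector sum rule reads $f^2=1+e_V-e'$, where $e'$ is the strength going into excited $\Sigma^-$ states. At lowest order in symmetry breaking, the only excited collective states reached are in the $\overline{10}$ and the 27. The relation $(E_N-E_m)\langle m|V|N\rangle=\langle m|[V,H]|N\rangle$ makes the amplitudes within each multiplet proportional to Clebsch–Gordan coefficients. Their squares for the exotic state and the $\Sigma^-$ are $\frac12$ and $\frac16$ in the $\overline{10}$, and $\frac12$ and $\frac15$ in the 27 [15]. Writing $e_V=e_{\overline{10}}+e_{27}$, we find at this order

$$f^2(\Sigma\to n)=1+\tfrac23e_{\overline{10}}+\tfrac35e_{27}>1.$$

The sign of this correction is opposite to the lattice result. The wave–functions constructed next reproduce the lattice value.

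## 4 Model Calculation

The remaining decays could in principle shrink (11) back towards the Cabibbo value. We now show that they do not.

In the basis of section 2 the couplings are

$$
\begin{aligned}
\Sigma\to n:\quad&\rho=n_8\sigma_8+\sqrt{\tfrac13}\,n_6\sigma_R, &&\ell=\sqrt{\tfrac23}\,n_6\sigma_L+n_3\sigma_3,\\
\Lambda\to p:\quad&\rho=n_8\lambda_8+n_6\lambda_6+\sqrt{\tfrac23}\,n_3\lambda_R, &&\ell=\sqrt{\tfrac13}\,n_3\lambda_L,\\
\Xi\to\Sigma:\quad&\rho=\sigma_8\xi_8+\sqrt2\,(\sigma_R\xi_R+\sigma_L\xi_L)+\sigma_3\xi_3, &&\ell=-\sigma_R\xi_L,\\
\Xi\to\Lambda:\quad&\rho=\lambda_8\xi_8+\sqrt{\tfrac23}\,\lambda_6\xi_R+\sqrt{\tfrac13}\,\lambda_L\xi_3, &&\ell=\sqrt{\tfrac13}\,\lambda_6\xi_L+\sqrt{\tfrac23}\,\lambda_R\xi_3 .
\end{aligned} \tag{14}
$$

A charge changes the flavor of one quark and preserves its chirality. This decides which products enter $\rho$ and which enter $\ell$. The coefficients follow because the normalized $V=R+L$ and its adjoint map the octet states (6) into each other with unit coefficient. For $\Xi\to\Sigma$ in the $(6,3)$, for example, this requires $\sqrt2$, $-1$ and $\sqrt2$ for $\sigma_R\xi_R$, $\sigma_R\xi_L$ and $\sigma_L\xi_L$.

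The isovector axial charge weights the light quarks by their chirality. It connects $\Sigma$ and $\Lambda$ only when the two light quarks have opposite chirality. Thus

$$g_{\Sigma\Lambda}=\sqrt2\,(\lambda_6\sigma_R+\lambda_L\sigma_3),\qquad g_{\Sigma\Sigma}=\sigma_8^2+\sigma_L^2,\qquad g_{\Xi\Xi}=\xi_8^2-\xi_R^2+\xi_L^2-\xi_3^2. \tag{15}$$

The diagonal charges are normalized to $F$ and $F-D$ in the symmetric limit. As a check, inserting (6) gives $f=1$ and all $F$&$D$ expressions, with $F=n_8^2+\frac23n_6^2$ and $D=n_6^2+n_3^2$.

### Exact Cabibbo couplings

Take any $F,D$ with $D<1$, $F+D>1$ and $3F+D<3$. The empirical values satisfy these conditions, which ensure that all amplitudes in (5) and (6) are nonzero. Put $a_8=3F-D+t$ in (5), at fixed $g_A=F+D$. We require the hyperons to be normalized, and the four ratios and the three couplings (15) to keep their Cabibbo values.

At $t=0$ the states (6) solve these equations. There each $f$ is stationary under norm preserving variations, since $V$ and its adjoint map the two unit vectors into each other. Hence $dr=-2\,d\ell$. Taken in the order $\sigma,\lambda,\xi$, the equations have a block triangular Jacobian. Its diagonal blocks have the following rows, up to nonzero factors and multiples of the first row:

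- For $\sigma$ (norm, $\Sigma\to n$, $g_{\Sigma\Sigma}$): $\sigma$, $(0,0,\sigma_L,\sigma_3)$, $(\sigma_8,0,\sigma_L,0)$.
- For $\lambda$ (norm, $\Lambda\to p$, $g_{\Sigma\Lambda}$): $\lambda$, $(0,0,0,1)$, $(0,\sigma_R,0,\sigma_3)$.
- For $\xi$ (norm, $\Xi\to\Sigma$, $\Xi\to\Lambda$, $g_{\Xi\Xi}$): $\xi$, $(0,0,1,0)$, $(0,0,\lambda_6,\sqrt2\lambda_R)$, $(\xi_8,-\xi_R,\xi_L,-\xi_3)$.

In each block the rows are linearly independent. The implicit function theorem gives an analytic solution for small $t$.

> **All eight axial observables can be held exactly at their Cabibbo values while $a_8$ shifts by $t$ and the vector couplings change only by $O(t^2)$.**

The order $t^2$ is optimal, because (12) applies with $x_\Sigma-r=t/2$.

### The empirical couplings

For finite shifts we solve (14) and (15) directly with the central values of table 1. We choose $a_8$ and the four amplitudes $\sigma_8,\sigma_L,\lambda_8,\xi_8$. The others follow from linear equations, in this order:

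1. $\sigma_R$ and $\sigma_3$ from $(\rho,\ell)_{\Sigma\to n}=(0.315843,\ 0.641257)$.
2. $\lambda_L$ from $\ell_{\Lambda\to p}=0.1384761$, then $\lambda_6$ from $g_{\Sigma\Lambda}=0.61$, then $\lambda_R$ from $\rho_{\Lambda\to p}=0.8436239$.
3. $\xi_L$ from $\ell_{\Xi\to\Sigma}=-0.107305$.
4. $\xi_R$ and $\xi_3$ from $\rho_{\Xi\to\Sigma}=1.082805$ and $\rho_{\Xi\to\Lambda}=\frac53\ell_{\Xi\to\Lambda}$.

All nine data then hold identically. It only remains to check that the missing probabilities, $\delta_\Sigma=1-|\sigma|^2$ and likewise $\delta_\Lambda,\delta_\Xi$, are not negative. Table 2 shows four choices for which they are positive.

**Table 2.** Solutions for the data of table 1. Starred entries are exact inputs and the others are rounded. The nucleon amplitudes are given by (5).

| $a_8$* | 0.15 | 0.20 | 1.00 | 1.13 |
|---|---|---|---|---|
| $\sigma_8$* | 0.499 | 0.475 | 0.400 | 0.400 |
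| $\sigma_R$ | 0.46818 | 0.45955 | 0.26711 | 0.23562 |
| $\sigma_L$* | 0.486 | 0.480 | 0.550 | 0.617 |
| $\sigma_3$ | 0.54306 | 0.55437 | 0.65100 | 0.62157 |
| $\lambda_8$* | 0.343 | 0.366 | 0.553 | 0.528 |
| $\lambda_6$ | 0.53029 | 0.52684 | 0.53627 | 0.59275 |
| $\lambda_R$ | 0.69760 | 0.68532 | 0.45077 | 0.38660 |
| $\lambda_L$ | 0.33710 | 0.34134 | 0.44253 | 0.46925 |
| $\xi_8$* | 0.50 | 0.53 | 0.44 | 0.44 |
| $\xi_R$ | 0.65374 | 0.63192 | 0.45039 | 0.38109 |
| $\xi_L$ | 0.22920 | 0.23350 | 0.40172 | 0.45542 |
| $\xi_3$ | 0.44734 | 0.47236 | 0.65162 | 0.61528 |
| $\delta_\Sigma$ | 0.0007 | 0.0255 | 0.0423 | 0.0174 |
| $\delta_\Lambda$ | 0.0009 | 0.0023 | 0.0076 | 0.0002 |
| $\delta_\Xi$ | 0.0700 | 0.0421 | 0.0176 | 0.0752 |
| $g_{\Sigma\Sigma}$ from (15) | 0.4852 | 0.4560 | 0.4625 | 0.5407 |
| $g_{\Xi\Xi}$ from (15) | −0.3250 | −0.2870 | −0.2725 | −0.1228 |
| $f(\Xi\to\Lambda)$ | 0.867 | 0.894 | 0.971 | 0.934 |

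We place each missing probability in copies of $(8,1)$ and $(1,8)$ that no other baryon occupies. These components affect no transition. Depending on how the probability is shared between the two copies, they shift $g_{\Sigma\Sigma}$ by any amount in $[-\delta_\Sigma,\delta_\Sigma]$ and $g_{\Xi\Xi}$ by any amount in $[-\delta_\Xi,\delta_\Xi]$. The two middle columns can therefore also match the lattice values $g_{\Sigma\Sigma}=0.4455$ and $g_{\Xi\Xi}=-0.2703$ [16].

Given two solutions, form $\sqrt\tau\,|B_1\rangle\oplus\sqrt{1-\tau}\,|B_2\rangle$ for every baryon, with $0\le\tau\le1$. Each matrix element is then the weighted mean of its two values. The data are preserved and $a_8$ interpolates linearly. Hence:

> **All nine data are reproduced exactly for every $a_8\in[0.15,\,1.13]$. With the two lattice isovector charges added, all eleven are reproduced for every $a_8\in[0.20,\,1.00]$.**

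The singlet charge lies outside the chiral algebra, so we take $\Delta\Sigma_N$ as input, as does ref. [3]. For $\Delta\Sigma_N=0.20$, the first interval realizes every value in

$$-0.31\le\Delta S_N\le+0.016, \tag{16}$$

while (11) excludes values outside $[-0.311,\,+0.033]$. For the lattice value $\Delta\Sigma_N=0.355$, the realized range is $[-0.258,\,+0.068]$. The second column of table 2 describes a nucleon with $\Delta\Sigma_N=0.20$ and no strange quarks at all.

### The mass operator

In QCD, symmetry breaking transforms as the hypercharge component of an octet. We finally show that this property and the baryon masses $M_B$ exclude none of the solutions just constructed.

Write each state as $(o_B,z_B)$. The vector $o_B$ lists its amplitudes in flavor octets. The vector $z_B$ lists those in flavor singlets, for $\Lambda$, or decuplets, for $\Sigma$ and $\Xi$. For a column of table 2,

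$$z_\Lambda=\frac{\lambda_R-\sqrt2\lambda_L}{\sqrt3},\qquad z_\Sigma=\frac{\sqrt2\sigma_R-\sigma_L}{\sqrt3},\qquad z_\Xi=\frac{\xi_R-\sqrt2\xi_L}{\sqrt3}.$$

None of these vanishes, and each has probability below 4%. Since $\Xi$ occupies an octet of its own, $o_\Xi$ is linearly independent of $o_N$ and of $o_\Sigma$. Both properties survive the direct sums.

By the Wigner–Eckart theorem, real symmetric matrices $H_B$ in the four channels come from a singlet plus octet operator precisely when two conditions hold:

- Their octet blocks obey the Gell-Mann–Okubo relation $2H_N+2H_\Xi=3H_\Lambda+H_\Sigma$.
- The octet–decuplet blocks of $H_\Sigma$ and $H_\Xi$ are equal. The relative phase can be checked with $R_{ss}$, whose mixing element in the $(6,3)$ is $\sqrt2/3$ in both channels.

We set $H_B=M_B+K_B$ and seek $K_B\ge0$ whose only null vector is the baryon. Let $Q[u]$ project orthogonally to $u$ within its own space.

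Choose $b$ with $b\cdot z_\Sigma\ne0$ and $b\cdot z_\Xi\ne0$. Then choose $y$ so that $c_B=(y\cdot o_B)/(b\cdot z_B)>0$ for $B=\Sigma,\Xi$. This is possible because $o_\Sigma$ and $o_\Xi$ are independent. With $w_B=(y,-c_Bb)$, define

$$K_N=\kappa\,Q[o_N],\qquad K_B=\frac{w_Bw_B^T}{c_B}+\kappa_B\big(Q[o_B]\oplus Q[z_B]\big), \tag{17}$$

where $\kappa_\Sigma=1$ and $\kappa_\Xi=\kappa>0$. These matrices are non–negative and have the required null vectors. Their common octet–decuplet block is $-yb^T$.

The Gell-Mann–Okubo relation fixes the octet block of $K_\Lambda$ to be

$$K=\tfrac13\big(2K_N+2K_\Xi^{88}-K_\Sigma^{88}+2M_N+2M_\Xi-3M_\Lambda-M_\Sigma\big),$$

where the superscript denotes the octet block. Since $Q[o_N]+Q[o_\Xi]$ is positive definite, so is $K$ for large $\kappa$. Then

$$K_\Lambda=W^TKW+\big(0\oplus Q[z_\Lambda]\big),\qquad W(o,z)=o-o_\Lambda\,\frac{z_\Lambda\cdot z}{|z_\Lambda|^2},$$

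has this octet block, is non–negative, and annihilates only the $\Lambda$. The four baryons are thus the nondegenerate lowest states of their channels, with the prescribed masses.

## 5 Conclusions

With covariant charges and a non–exotic nucleon, conditions (9) and (10) contain everything that the decays into the nucleon imply for $a_8$, at any strength of symmetry breaking. The relation $a_8=3F-D$ is enforced when the vector couplings are unrenormalized, but its permitted violation grows as $\sqrt{1-f}$. The reductions of a few percent found on the lattice therefore leave $a_8$ almost undetermined.

This extends the conclusion of ref. [3]. Approximate agreement for the ratios becomes exact agreement for the ratios, the lattice vector couplings and the masses. A reduction of $\Delta S_N$ by one half becomes the interval (16), which contains zero. The interval is attained without exotic states, so it is also attained in every larger class of wave–functions.

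Our states are constructed rather than derived from a Lagrangian. They show what the data permit and do not predict $\Delta S_N$, and we make no claim about the excited spectrum. The coupling $f(\Xi\to\Lambda)$, for which we know of no lattice value, has not been imposed. The exclusion of values outside (11) requires (3). With all nine data imposed, we have located the lower end of the range only between 0.104 and 0.15, a gap comparable to its uncertainty from the input.
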